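# An elementary proof of the volume bound for strong-unfaithful Gaussian distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhler, Raskutti, Bühlmann and Yu bounded, for every directed acyclic graph, the proportion of Gaussian distributions that violate strong-faithfulness. Their proof combines Crofton's formula with the Łojasiewicz inequality, and its constants are not computable from the argument. We derive the bound from a single fact about quadratic polynomials in one variable. This gives the theorem with its original Łojasiewicz constants, and also a version in which every constant is explicit. We also give a short proof of their lower bound for trees, and show that their lower bounds for bipartite graphs and one of those for cycles fail as stated.

*Key words and phrases:* causal inference, strong-faithfulness, directed acyclic graph, partial correlation, anticoncentration.

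## 1. Introduction

A common way to learn a causal graph from observational data is to test which partial correlations vanish. The PC-algorithm [11] is the standard example. With finitely many observations a small partial correlation cannot be told apart from zero, so uniform guarantees need the nonzero ones to be bounded below.

Let $G=(V,E)$ be a directed acyclic graph (DAG) on $V=\{1,\dots,p\}$. Nodes $i,j$ are *$d$-connected* given $S\subset V\setminus\{i,j\}$ if some path between them has all its noncolliders outside $S$ and all its colliders in $S$ or among the ancestors of $S$. Otherwise they are *$d$-separated*.

**Definition 1.1.** Let $\lambda\in(0,1)$. A Gaussian distribution that is Markov with respect to $G$ is *$\lambda$-strong-faithful* if $|\operatorname{corr}(X_i,X_j\mid X_S)|>\lambda$ whenever $i,j$ are $d$-connected given $S$.

Zhang and Spirtes [15] introduced this condition to obtain uniform consistency, and Kalisch and Bühlmann [4] used it in high dimensions. Uhler, Raskutti, Bühlmann and Yu [12] asked how much of the parameter space it excludes. Their theorem for arbitrary DAGs, [12, Theorem 5.1], bounds this proportion by a constant times a power of $\lambda$. The proof places the excluded parameters near algebraic hypersurfaces by the Łojasiewicz inequality and bounds the surface areas by Crofton's formula. For singular hypersurfaces, the passage from area to volume calls for a tube theorem such as those in [7, 14].

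Wang [13] later followed the same route for $k$-triangle-faithfulness. Lin, Uhler, Sturmfels and Bühlmann [6] described the asymptotics as $\lambda\to0$ by real log canonical thresholds, and Draisma [3] gave a criterion for the hypersurfaces to be smooth.

In this paper we prove the general upper bound without any geometry of hypersurfaces. The relevant polynomials have integer coefficients and are at most quadratic in each edge weight. A quadratic is rarely much smaller than its derivative. Differentiating repeatedly leads to a nonzero integer, so the original polynomial is rarely small.

The principle behind this is not new. Comparing a polynomial with its derivative through the logarithmic derivative is Kane's *strong anticoncentration* [5, Lemma 9]. Lovett [8] proved Gaussian anticoncentration by an elementary induction on the degree, and general sublevel set estimates appear in [1, 2, 10]. We use none of these results. Our contribution is to show that a coordinatewise form of the principle gives the whole theorem of [12].

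The paper proceeds as follows. Section 2 shows the argument on three nodes, and Section 3 sets up the model and states the bound of [12]. Section 4 records two properties of partial correlations. Section 5 proves the upper bound and then treats lower bounds and the dependence on $\lambda$. Section 6 discusses limitations, and Section 7 contains the deferred proofs.

## 2. Example: a cubic on three nodes

Take the complete DAG on three nodes, with unit error variances and edge weights uniform in $[-1,1]$. Then
$$g_0=\operatorname{cov}(X_2,X_3)=a_{12}^2a_{23}+a_{12}a_{13}+a_{23}.$$
Differentiating in $a_{23}$ and then twice in $a_{12}$ gives
$$g_1=1+a_{12}^2,\qquad g_2=2a_{12},\qquad g_3=2 .$$
As we will see, each event $|g_l|\le t|g_{l+1}|$ has probability at most $4t$. Hence, with probability at least $1-12t$,
$$|g_0|>t|g_1|>t^2|g_2|>2t^3 .$$
The shape of the cubic surface $g_0=0$ plays no role. The general proof is the same.

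## 3. General problem setup

Let $G$ have $m=|E|\ge1$ edges, with $i<j$ for every $(i,j)\in E$. The model is
$$X_j=\sum_{i:(i,j)\in E}a_{ij}X_i+\varepsilon_j,\qquad \varepsilon\sim\mathcal N(0,I).$$
Let $A$ be the strictly upper triangular matrix of edge weights and let $B=I-A$. The concentration matrix of $X$ is $K=BB^T$. The parameter $a=(a_e)_{e\in E}$ is uniform in $[-1,1]^E$, and we write $\mu=\operatorname{vol}/2^m$ for its distribution.

Let $\mathcal T$ be the set of triples $\tau=(i,j,S)$ with $i<j$ and $i,j$ $d$-connected given $S$. Write $\operatorname{cov}_\tau$ and $\operatorname{corr}_\tau$ for the conditional covariance and correlation, and put
$$\mathcal P_\tau^\lambda=\{a\in[-1,1]^E:|\operatorname{corr}_\tau|\le\lambda\},\qquad \mathcal M_{G,\lambda}=\bigcup_{\tau\in\mathcal T}\mathcal P_\tau^\lambda .$$

Two smaller unions matter for the PC-algorithm. Both use only triples with $|S|\le\deg(G)$, the maximal degree of $G$. The set $\mathcal N^{(2)}_{G,\lambda}$ uses those in which $i,j$ are adjacent. The set $\mathcal N^{(1)}_{G,\lambda}$ uses those in which $i,j$ are adjacent or have a common neighbor. By definition,
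$$\mu(\mathcal N^{(2)}_{G,\lambda})\le\mu(\mathcal N^{(1)}_{G,\lambda})\le\mu(\mathcal M_{G,\lambda}).$$

The bound of [12, Theorem 5.1] is
$$\mu(\mathcal M_{G,\lambda})\le\frac{C(m)\,c\,\kappa^k\lambda^k}{2^{m/2}}\sum_{i,j\in V}\ \sum_{S\subset V\setminus\{i,j\}}\deg\bigl(\operatorname{cov}(X_i,X_j\mid X_S)\bigr).\tag{1}$$
Here $C(m)$ is an unspecified constant depending only on $m$, and $\kappa\ge1$ is the largest value of any conditional variance on the cube. The degree is that of the polynomial defining the zero set $V_\tau$ of $\operatorname{cov}_\tau$, given in Section 4. Finally, $c=\max_\tau c_\tau$ and $k=\min_\tau k_\tau$, where $c_\tau,k_\tau>0$ are constants with
$$\operatorname{dist}(a,V_\tau)\le c_\tau|\operatorname{cov}_\tau(a)|^{k_\tau}\qquad\text{for all }a\in[-1,1]^E.\tag{2}$$

## 4. Algebraic description of the partial correlations

For $\tau=(i,j,S)$ let $R=V\setminus(S\cup\{i,j\})$, and write $iR$ for the list consisting of $i$ followed by $R$. Given $X_S$, the remaining variables have covariance matrix $(K_{V\setminus S,V\setminus S})^{-1}$. Cramer's rule therefore gives the standard formula
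$$\operatorname{corr}_\tau=\frac{-f_\tau}{\sqrt{\det K_{iR,iR}\,\det K_{jR,jR}}},\qquad f_\tau=\det K_{iR,jR}.\tag{3}$$
The polynomial $f_\tau$ is called $P_{ij\mid S}$ in [12], and it has the same zeros as $\operatorname{cov}_\tau$.

We use one background fact, as does [12]: a partial correlation vanishes for all edge weights exactly when the triple is $d$-separated. See [11], or [3, Section 1] for the present case of unit error variances. Thus $f_\tau$ is not the zero polynomial for $\tau\in\mathcal T$. The following properties are checked in Section 7.

**Proposition 4.1.** *Let $\tau\in\mathcal T$.*

(i) *$f_\tau$ has integer coefficients and degree at most $2$ in each variable, and $1\le\deg f_\tau\le2m$.*

(ii) *On the cube, $1\le\det K_{UU}\le2^m$ for all $U\subset V$. Hence $2^{-m}|f_\tau|\le|\operatorname{corr}_\tau|\le|f_\tau|$.*

## 5. Bounds on the volume of unfaithful distributions

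The upper bound rests on the following estimate, in which $\partial_e=\partial/\partial a_e$.

**Derivative lemma.** *If $g$ is a nonzero real polynomial of degree at most $2$ in $a_e$, then for all $t>0$,*
$$\mu\bigl(|g|\le t|\partial_eg|\bigr)\le4t .$$

*Proof.* For almost every value of the other variables, $g$ is a nonzero polynomial in $x=a_e$ with at most two complex roots $z_l$, counted with multiplicity. If $x$ is farther than $2t$ from each root, then $g(x)\ne0$ and
$$\left|\frac{g'(x)}{g(x)}\right|=\left|\sum_l\frac1{x-z_l}\right|<\frac1t .$$
The other values of $x$ form a set of length at most $8t$, and so have probability at most $4t$. Now integrate over the other variables. ∎

**Theorem 5.1 (General upper bound).** *Let $G$ be a DAG with $m\ge1$ edges and let $\lambda\in(0,1)$.*

(i) *We have*
$$\mu(\mathcal M_{G,\lambda})\le6\,\lambda^{1/(2m)}\sum_{\tau\in\mathcal T}\deg f_\tau .$$

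(ii) *For any constants satisfying (2), with $c=\max_\tau c_\tau$ and $k=\min_\tau k_\tau$,*
$$\mu(\mathcal M_{G,\lambda})\le8\sqrt m\,3^m\,c\,\kappa^k\lambda^k\,|\mathcal T| .$$

*The same bounds hold for $\mathcal N^{(1)}_{G,\lambda}$ and $\mathcal N^{(2)}_{G,\lambda}$.*

Since $\kappa\ge1$, part (i) already gives an inequality of the form (1), with $c=1$, $k=1/(2m)$ and $C(m)=6\cdot2^{m/2}$. Part (ii) shows that nothing is lost when (2) holds with a better exponent. Since $|\mathcal T|\le\sum_\tau\deg f_\tau$, it gives (1) with the very constants $c,k,\kappa$ of [12] and with $C(m)=8\sqrt m\,(3\sqrt2)^m$.

*Proof of Theorem 5.1.* By the union bound it suffices to estimate $\mu(\mathcal P^\lambda_\tau)$ for one $\tau\in\mathcal T$. Write $f=f_\tau$ and $d=\deg f$. The derivative lemma applies to $f$ and to each of its nonzero partial derivatives of any order.

(i) Put $t=\sqrt2\,\lambda^{1/(2m)}$. We may assume $t\le1$, since otherwise the claimed bound exceeds $1$. Choose a monomial of degree $d$ in $f$ and differentiate its variables away one at a time. This gives nonzero polynomials $f=g_0,g_1,\dots,g_d$, the last of which is an integer constant. By the lemma, outside a set of probability at most $4dt$,
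$$|f|>t|g_1|>\dots>t^d|g_d|\ge t^{2m}=2^m\lambda .$$
There $|\operatorname{corr}_\tau|>\lambda$ by Proposition 4.1(ii). Hence $\mu(\mathcal P_\tau^\lambda)\le4dt\le6d\lambda^{1/(2m)}$.

(ii) We apply the lemma to all derivatives at once. Let $\delta>0$ and $t=2\sqrt m\,\delta$. For each nonzero $\alpha\in\{0,1,2\}^E$ with $\partial^\alpha f\not\equiv0$, write $\partial^\alpha f=\partial_eg$, where $g$ is a derivative of $f$ of order $|\alpha|-1$, and discard the event $|g|\le t|\partial_eg|$. The discarded probability is at most $4t\,3^m$. At every remaining point $a$ we have $f(a)\ne0$ and, by induction on $|\alpha|$,
$$|\partial^\alpha f(a)|\le t^{-|\alpha|}|f(a)|\qquad\text{for all }\alpha .$$
If $\|h\|_2\le\delta$, then $\|h\|_1\le t/2$, and Taylor's formula gives
$$|f(a+h)-f(a)|\le|f(a)|\sum_{\alpha\ne0}\frac{|h^\alpha|}{\alpha!\,t^{|\alpha|}}\le(e^{1/2}-1)|f(a)|<|f(a)| .$$
So $f$ has no zero within distance $\delta$ of $a$. This proves
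$$\mu\bigl(\operatorname{dist}(a,V_\tau)\le\delta\bigr)\le8\sqrt m\,3^m\delta .\tag{4}$$

On $\mathcal P_\tau^\lambda$ we have $|\operatorname{cov}_\tau|\le\kappa\lambda$. If $\kappa\lambda\le1$, then (2) gives $\operatorname{dist}(a,V_\tau)\le c(\kappa\lambda)^k$ on this set, and (4) finishes the proof.

If $\kappa\lambda>1$, the claimed bound exceeds $1$, because $c\ge1$. To see this, take an edge $(i,j)$ and $S=\{1,\dots,j-1\}\setminus\{i\}$, so that $\operatorname{cov}_\tau=a_{ij}\operatorname{var}(X_i\mid X_S)$. At the point where $a_{ij}=1$ and all other weights vanish, (2) reads $1\le c_\tau$. ∎

We now turn to the lower bounds of [12]. Let $\operatorname{pa}(j)$ be the set of parents of $j$, and for an edge $(i,j)$ put $S_{ij}=(\operatorname{pa}(i)\cup\operatorname{pa}(j))\setminus\{i\}$.

**Theorem 5.2 (General lower bound).** *Every DAG with $m$ edges satisfies*
$$\mu(\mathcal M_{G,\lambda})\ge1-(1-\lambda)^m .$$
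*If $|S_{ij}|\le\deg(G)$ for every edge, the same bound holds for $\mathcal N^{(1)}_{G,\lambda}$ and $\mathcal N^{(2)}_{G,\lambda}$.*

For a tree directed away from its root, $|S_{ij}|\le1$ and $m=p-1$. We thus recover all three parts of [12, Theorem 5.2]. Mazaheri, Zhang and Uhler [9, Lemma 4.3] detect a weak edge by conditioning on the other parents of $j$. Conditioning also on the parents of $i$ gives the threshold $\lambda$ for every DAG.

*Proof of Theorem 5.2.* Let $S=S_{ij}$ and $v=\operatorname{var}(X_i\mid X_S)$. Then $v\le1$, because $S$ contains $\operatorname{pa}(i)$. Given $X_S$, the variable $X_j$ equals $a_{ij}X_i+\varepsilon_j$ plus a constant, with $\varepsilon_j$ independent of $X_i$. Therefore
$$|\operatorname{corr}(X_i,X_j\mid X_S)|=\frac{|a_{ij}|\sqrt v}{\sqrt{1+a_{ij}^2v}}\le|a_{ij}| .$$
Avoiding the set in question thus requires $|a_e|>\lambda$ for all $e\in E$, which has probability $(1-\lambda)^m$. ∎

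Larger exponents are stated in [12] for two further families. The cycle $C_p$ has edges $1\to2\to\dots\to p$ and $1\to p$. The bipartite graph $K_{2,p-2}$ has edges $1\to j\to p$ for $1<j<p$. The inclusion–exclusion argument used there treats the neighborhoods of different hypersurfaces as independent events. They need not be, and the resulting inequalities can fail.

**Proposition 5.3.** *For all sufficiently large $p$ the following hold.*

(i) *If $\lambda=(p-2)^{-5}$, then $\mu(\mathcal M_{K_{2,p-2},\lambda})<1-(1-\lambda)^{(p-2)(2^{p-3}+1)}$.*

(ii) *If $\lambda=p^{-2/3}$, then $\mu(\mathcal N^{(2)}_{C_p,\lambda})<1-(1-\lambda)^{2p-1}$.*

Part (i) contradicts all three parts of [12, Theorem 5.4], and part (ii) contradicts [12, Theorem 5.3(iii)]. The proof is in Section 7.

Strong-faithfulness is nevertheless very restrictive on cycles. For $p\ge4$, the triple $(1,p-1,\varnothing)$ contributes to $\mathcal N^{(1)}_{C_p,\lambda}$. Its correlation is at most $|a_{12}a_{23}\cdots a_{p-2,p-1}|$ in absolute value, and this product has mean $2^{2-p}$. By Markov's inequality,
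$$\mu(\mathcal M_{C_p,\lambda})\ge\mu(\mathcal N^{(1)}_{C_p,\lambda})\ge1-2^{2-p}/\lambda .\tag{5}$$

### 5.1. Scaling in $\lambda$

The exponent in Theorem 5.1(i) decreases with the size of the graph. Factoring the same quadratics gives an exponent that does not. Sublevel set estimates of this type are known in much greater generality [1, 10].

**Proposition 5.4.** *For every DAG with $m\ge1$ edges and every $s\in(0,1/2)$,*
$$\mu(\mathcal M_{G,\lambda})\le|\mathcal T|\Bigl(\frac{2^s}{1-2s}\Bigr)^m\lambda^s .$$
*For the DAG with edges $1\to3$, $2\to3$, $3\to4$, we have $\mu(\mathcal M_{G,\lambda})\ge\sqrt\lambda$.*

So $1/2$ is the supremum of the exponents that are valid for all DAGs. For a fixed graph and the usual choice $\lambda\asymp n^{-1/2}$ at sample size $n$, the excluded proportion is $O(n^{-1/4+\eta})$ for every $\eta>0$. The proof is in Section 7.

## 6. Discussion

We have proved the general upper bound of [12] from the derivative lemma and the two determinant estimates of Proposition 4.1. Neither Crofton's formula nor a tube theorem nor a path expansion of the polynomials is needed. The Łojasiewicz inequality serves only to guarantee that constants as in (2) exist, and Theorem 5.1(i) does without them.

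Like (1), our upper bounds sum over all $d$-connected triples, so for large graphs they are informative only at very small $\lambda$.

Among the lower bounds of [12], we neither prove nor refute parts (i) and (ii) of its Theorem 5.3 in their exact form. Inequality (5) does show that both proportions tend to $1$ whenever $2^p\lambda\to\infty$. Our counterexamples concern the stated inequalities and leave intact the conclusion that strong-faithfulness is a restrictive assumption.

## 7. Proofs

*Proof of Proposition 4.1.* (i) By the Cauchy–Binet formula,
$$f_\tau=\sum_W\det B_{iR,W}\det B_{jR,W},$$
where $W$ runs over the subsets of $V$ of size $|R|+1$. Each variable occupies a single entry of $B$, so each minor has integer coefficients and degree at most $1$ in that variable. At $a=0$ we have $K=I$ and $f_\tau=0$, so the nonzero polynomial $f_\tau$ is not constant.

(ii) The same formula gives $\det K_{UU}\ge(\det B_{UU})^2=1$. Let $d_u$ be the number of children of $u$. Then $1\le K_{uu}\le1+d_u\le2^{d_u}$, and Hadamard's inequality gives $\det K_{UU}\le\prod_u2^{d_u}=2^m$. The last claim follows from (3). ∎

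*Proof of Proposition 5.3.* (i) Put $n=p-2$ and $t=n^{-2}$, and write $x_j=a_{1j}$ and $y_j=a_{jp}$. Let $F$ be the box on which all $x_j\in[3t,4t]$ and all $y_j\in[t,2t]$. On $F$ the operator norm satisfies $\|A\|\le\sqrt{20n}\,t$, so $\|A\|^2=o(t)$ and $\|A\|^3=o(t^2)$.

Let $W=A+A^T$ and $U=V\setminus S$. Since $K=I-W+AA^T$, the conditional covariance matrix given $X_S$ is
$$(K_{UU})^{-1}=I+W_{UU}+(W_{UU})^2-(AA^T)_{UU}+O(\|A\|^3),$$
uniformly in $S$. All conditional variances are therefore $1+o(1)$. There are three kinds of $d$-connected triples.

- For an edge $e$, the covariance is $a_e+o(t)$, where $a_e\ge t$.
- For the pair $1,p$, some middle node lies outside $S$. The covariance is $\sum_{j\notin S}x_jy_j+o(t^2)$, and the sum is at least $3t^2$.
- For middle nodes $j,l$, we have $1\notin S$ or $p\in S$. The covariance is $x_jx_l\mathbf 1_{1\notin S}-y_jy_l\mathbf 1_{p\in S}+o(t^2)$. The main term is at least $5t^2$ if $1\notin S$, and at most $-t^2$ otherwise.

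For large $n$, every $|\operatorname{corr}_\tau|$ is thus at least $t^2/2>\lambda$ on $F$. So $F$ is disjoint from $\mathcal M_{K_{2,p-2},\lambda}$. The claim follows by comparing
$$\mu(F)=(t/2)^{2n}=e^{-O(n\log n)}\qquad\text{with}\qquad(1-\lambda)^{n(2^{n-1}+1)}\le e^{-2^{n-1}/n^4}.$$

(ii) Write $a_0=a_{1p}$ and $a_l=a_{l,l+1}$ for $1\le l<p$, and put $\pi_l=\prod_{r\ne l}|a_r|$. Let $F$ be the event that $|a_0|,|a_1|,|a_{p-1}|\ge1/2$, that all other $|a_l|\ge3\lambda/2$, and that all $\pi_l\le\lambda^2$. Each $\pi_l$ has mean $2^{1-p}$, so
$$\mu(F)\ge\tfrac18(1-3\lambda/2)^{p-3}-p\,2^{1-p}\lambda^{-2}=e^{-(3/2+o(1))p^{1/3}} .$$
For large $p$ this exceeds $(1-\lambda)^{2p-1}=e^{-(2+o(1))p^{1/3}}$. It remains to show that on $F$ every partial correlation across an edge exceeds $\lambda$ in absolute value.

First consider an edge $(l,l+1)$ with $l\le p-2$. Let $J$ be the concentration matrix of $(X_1,\dots,X_{p-1})$, taken conditionally on $X_p$ if $p\in S$. Then $J_{rr}\le K_{rr}$. Above the diagonal, its only nonzero entries are $J_{r,r+1}=-a_r$ and, if $p\in S$, also $J_{1,p-1}=a_0a_{p-1}$.

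The concentration matrix of $(X_l,X_{l+1})$ given $X_S$ is the Schur complement that eliminates $R=\{1,\dots,p-1\}\setminus(S\cup\{l,l+1\})$. Its diagonal entries are at most $K_{ll}$ and $K_{l+1,l+1}$, and its off-diagonal entry is
$$-a_l-J_{lR}(J_{RR})^{-1}J_{R,l+1}.$$
The second term vanishes unless $R$ joins $l$ to $l+1$ around the cycle, which requires $S=\{p\}$. In that case $J_{RR}=K_{RR}$ is tridiagonal in the cyclic order. By Cramer's rule the term then has absolute value $\pi_l/\det K_{RR}\le\lambda^2$. Hence
$$|\operatorname{corr}(X_l,X_{l+1}\mid X_S)|\ge\frac{|a_l|-\lambda^2}{\sqrt{K_{ll}K_{l+1,l+1}}}.$$
For $l=1$ this is at least $(1/2-\lambda^2)/\sqrt6>\lambda$. For $l\ge2$ it is at least $(|a_l|-\lambda^2)/\sqrt{2(1+a_l^2)}$. This expression increases with $|a_l|$, so it is at least $\bigl(3/\sqrt8-o(1)\bigr)\lambda>\lambda$.

Now consider an edge $(u,p)$ with $u\in\{1,p-1\}$, and let $v=\operatorname{var}(X_u\mid X_S)\ge1/K_{uu}\ge1/3$. The covariance $\operatorname{cov}(X_1,X_{p-1}\mid X_S)$ equals $a_1\cdots a_{p-2}$ if $S=\varnothing$ and is zero otherwise. The structural equation for $X_p$ therefore gives
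$$|\operatorname{cov}(X_u,X_p\mid X_S)|\ge v/2-\lambda^2 .$$
Also $\operatorname{var}(X_p\mid X_S)\le1+(1+\sqrt{p-1})^2\le2p+1$. So the absolute partial correlation is at least a positive constant times $p^{-1/2}$, which exceeds $\lambda$ for large $p$. ∎

*Proof of Proposition 5.4.* Let $g$ be a nonzero integer polynomial in $r$ of the edge weights, of degree at most $2$ in each. We show by induction on $r$ that
$$\mathbb E|g|^{-s}\le(1-2s)^{-r}.$$
This is clear for $r=0$. For $r\ge1$, regard $g$ as a polynomial in one variable $x$, with leading coefficient $h$. For almost every value of the other variables, $g=h\prod_l(x-z_l)$ with at most two linear factors. Every $z\in\mathbb C$ satisfies
$$\mathbb E_x|x-z|^{-2s}\le\mathbb E_x|x|^{-2s}=(1-2s)^{-1}.$$
By the Cauchy–Schwarz inequality, $\mathbb E_x|g|^{-s}\le(1-2s)^{-1}|h|^{-s}$, and the induction hypothesis applies to $h$.

Proposition 4.1 and Markov's inequality now give
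$$\mu(\mathcal P_\tau^\lambda)\le\mu(|f_\tau|\le2^m\lambda)\le(2^m\lambda)^s(1-2s)^{-m}.$$
Summing over $\tau$ proves the upper bound.

For the four-node DAG take $\tau=(1,2,\{4\})$. Then $f_\tau=K_{12}K_{33}-K_{13}K_{32}=a_{13}a_{23}a_{34}^2$. By Proposition 4.1(ii), $|\operatorname{corr}_\tau|\le a_{34}^2$, and this is at most $\lambda$ with probability $\sqrt\lambda$. ∎
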